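\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cnst}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nonlinear Repair of MDS Codes in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To repair a failed node of an MDS code, one downloads a function of the content of each surviving node, and the goal is to download as little as possible. Guruswami and Wootters asked how much can be gained by allowing these functions to be nonlinear. Con and Tamo found such a gain for Reed--Solomon codes over large prime fields. Their method needs a large characteristic, and it leaves open the case of binary codes.

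We show that over every prime field $\Fp$, including $\F_2$, the gain can be the largest possible, up to a factor of two. For every $k$ and $\eps>0$ there are linear $[n,k]$ MDS array codes with $\ell$ symbols per node in which every node can be repaired by downloading $(1+\eps)\ell$ symbols, whereas every linear repair of any node downloads more than $(\frac12-\eps)k\ell$ symbols. Over $\F_2$ the helper nodes compute quadratic polynomials. These codes have low rate. We also show that the gain in repairing a single node is unbounded at every rate below $1/p$, and so at every rate below $1/2$ for binary codes. Both results rest on a protocol for adding replicated vectors. It uses the carry digit of addition modulo $p^2$, and it beats linear protocols of every block length by an arbitrarily large factor.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
A distributed storage system protects a file by encoding it and placing the $n$ symbols of the codeword on $n$ different nodes. With a maximum distance separable (MDS) code of dimension $k$, the file can be read from any $k$ of them. When one node fails, its content has to be rebuilt from the others. Reading $k$ whole nodes does this, but it moves $k$ times as much data as was lost. The \emph{repair problem}, introduced by Dimakis et al.\ \cite{DGWWR}, asks how little traffic suffices.

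In nearly all known repair schemes, the surviving nodes send linear functions of their content, and many lower bounds are proved under the same restriction. This paper asks how much the restriction can cost when the field is fixed, and in particular when the code is binary.

\subsection{The setup and previous results}
Let $p$ be a prime. An $[n,k]$ \emph{array code} over $\Fp$ with \emph{subpacketization} $\ell$ is a linear subspace of $(\Fp^\ell)^n$ of dimension $k\ell$. Node $i$ stores the block $c_i\in\Fp^\ell$ of a codeword $(c_1,\dots,c_n)$. The code is MDS if any $k$ blocks determine the codeword, and its \emph{rate} is $k/n$. A linear code over $\F_{p^\ell}$, such as a Reed--Solomon (RS) code, is a special case.

\begin{defi}[Repair scheme]\label{def:repair}
A \emph{repair scheme} for node $i$ consists of functions $\mu_j:\Fp^\ell\to\Fp^{b_j}$, $j\ne i$, such that for every codeword the messages $\mu_j(c_j)$ determine $c_i$. Its \emph{bandwidth} is $\sum_j b_j$. The scheme is \emph{linear} if all $\mu_j$ are linear over $\Fp$. It has \emph{degree} $D$ if every coordinate of every $\mu_j$ is a polynomial of degree at most $D$.
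\end{defi}

Thus bandwidth is counted in symbols of $\Fp$, and all $n-1$ surviving nodes may serve as helpers. The basic lower bound is the \emph{cut-set bound}.

\begin{thm}[\cite{DGWWR}]
Every repair scheme for a node of an $[n,k]$ MDS array code has bandwidth at least $\frac{n-1}{n-k}\,\ell\ \ge\ \ell$.
\end{thm}

Suitable array codes meet this bound with linear schemes \cite{RSK,YB}, and so do suitable RS codes \cite{TYB}. For a \emph{given} linear code, the best bandwidth lies between $\ell$ and the bandwidth $k\ell$ of the trivial scheme. Guruswami and Wootters \cite{GW} characterized the linear schemes of scalar MDS codes and asked how much better nonlinear schemes can be.

Con and Tamo \cite{CT} gave the first answer. They found RS codes over $\Fp$ whose nonlinear repair bandwidth approaches the cut-set bound as $p\to\infty$, whereas linear schemes over a prime field cannot improve on the trivial one. They also exhibited a small gap over $\F_{p^m}$, again for large $p$, and expressed the belief that a larger gap over extension fields is possible. Further nonlinear schemes over large prime fields appear in \cite{CSTW}.

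In small characteristic, recent results point the other way. Li \cite{Li} proved that a repair scheme for an RS code that meets the cut-set bound with equality is linear over the prime field, up to relabeling the messages. Sun \cite{Sun} determined the optimal bandwidth, over many codewords, of every scalar $[4,2]$ MDS code in characteristic $2$, $3$ and $5$; it is always attained by schemes that are linear over the prime field. To our knowledge, nonlinear repair was not known to save even a constant fraction of the bandwidth for any binary MDS code.

\subsection{Linear and nonlinear repair schemes}
There is a structural reason to expect that binary codes behave differently from codes over large prime fields. A helper's function partitions its alphabet, and the schemes of \cite{CT} succeed because the parts are arithmetic progressions, whose sumsets are small. A large prime field has many such sets and no proper nonzero subspace. In $\F_2^\ell$, on the other hand, every set with a small sumset is covered by a few cosets of a subspace of no larger size \cite{GGMT}, and a partition into cosets is a linear function. This suggests that a binary repair scheme can always be made linear at a modest cost. We show that it cannot.

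Nonlinear codes are known to beat linear ones in network coding and index coding \cite{DFZ,LS,BKL}. Those examples have many receivers and exploit the conflict between their demands. The repair problem has one receiver, one round of messages and a linear demand, and the MDS property forbids any $k$ nodes to share information.

\subsection{Our contribution}
Fix any prime $p$. We prove the following.

\begin{enumerate}
\item For every $k$, every $\eps>0$ and all large $n$, there are $[n,k]$ MDS array codes over $\Fp$ in which \emph{every} node has a repair scheme of degree $p$ and bandwidth $(1+\eps)\ell$, while \emph{no} node has a linear scheme of bandwidth $(\frac12-\eps)k\ell$ (Theorem~\ref{thm:main}). The ratio between linear and nonlinear bandwidth never exceeds $k$, so its largest value is determined up to a factor of two.

\item For every rate $R<1/p$ and every $K$, there are MDS array codes of rate at least $R$ in which one node has a scheme of degree $p$ and bandwidth $(\frac1{1-pR}+\eps)\ell$, and no linear scheme of bandwidth $K\ell$ (Theorem~\ref{thm:rate}). For comparison, the cut-set bound is about $\ell/(1-R)$.

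\item Suppose that the entries of several vectors are replicated among a number of parties, and a collector wants the sum of the vectors. For a suitable placement, a nonlinear protocol sends $1+\eps$ symbols per symbol of the sum, while linear protocols of every block length send at least $K$ (Theorem~\ref{thm:sum}). Hence, in the distributed linear computation problem of \cite{Sun}, linear codes can be worse than optimal by any factor.
\end{enumerate}

The codes in the first two items are array codes and not RS codes, and their existence is shown by a probabilistic argument. In the first item, $n$ is exponential in a power of $k/\eps$.

The third item is the source of the other two. Its protocol uses a low-rank integer matrix whose diagonal vanishes modulo $p$ but not modulo $p^2$. Matrices of this kind, defined by intersection sizes, go back to Frankl and Wilson \cite{FW}. Lubetzky and Stav \cite{LS} used such matrices, together with the rank argument of Haemers \cite{Hae}, to separate linear from nonlinear index coding, and arithmetic modulo $4$ already appears in \cite{DFZ}. Our lower bound uses Haemers' argument as one step. The new difficulty is that the parties who play the role of side information may send whatever they like. To remove the replication we evaluate the messages on secret shares. For this we use the amortized evaluation of polynomials on Shamir shares \cite{Sha} due to Fosli, Ishai, Kolobov and Wootters \cite{FIKW}, and the packed and algebraic-geometric secret sharing of \cite{FY,CC}.

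\subsection{Organization of the paper}
Section~\ref{sec:framework} shows how to obtain an MDS code from a system of nodes that is only required to be $k$-wise independent. Section~\ref{sec:sum} treats the problem of computing a sum. Section~\ref{sec:main} builds the codes with the largest gap, and Section~\ref{sec:rate} builds codes of any rate below $1/p$. Open problems are listed in Section~\ref{sec:conclusion}, and a standard lemma is proved in the appendix.

\section{A general framework for separating the two kinds of repair}\label{sec:framework}
Throughout, $[m]=\{1,\dots,m\}$. Vector spaces are finite-dimensional and, unless another field is named, linearity and rank refer to $\Fp$.

In an MDS code, any $k$ nodes are independent and they also determine all the others. In this section we show that the second requirement can be ignored, provided that linear schemes are shown to miss most of the failed node.

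\begin{defi}
A \emph{system} $\cP$ with node size $\ell$ consists of a vector space $V$ and linear maps $\pi_1,\dots,\pi_n:V\to\Fp^\ell$. It is \emph{$k$-independent} if $\pi_I=(\pi_i)_{i\in I}$ is onto $\Fp^{k\ell}$ for every $I\subseteq[n]$ of size $k$. We write $\cP^r$ for the direct sum of $r$ copies of $\cP$, which has node size $r\ell$.
\end{defi}

Repair schemes for a system are defined as in Definition~\ref{def:repair}, with codewords $(\pi_1v,\dots,\pi_nv)$, $v\in V$.

\begin{defi}
A \emph{linear attempt} at node $i$ is a family of linear maps $\Phi_j:\Fp^\ell\to\Fp^\ell$, $j\neq i$. Its \emph{cost} is $\sum_j\rank\Phi_j$, its \emph{error map} is $\pi_i-\sum_j\Phi_j\pi_j$, and its \emph{defect} is the rank of the error map.
\end{defi}

\begin{obs}\label{obs:linear}
A linear repair scheme of bandwidth $B$ gives a linear attempt of cost at most $B$ and defect zero.
\end{obs}
\begin{proof}
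The map $\pi_i$ vanishes on the common kernel of the maps $\mu_j\pi_j$. Hence $\pi_i=\sum_j\phi_j\mu_j\pi_j$ for some linear maps $\phi_j$, and we take $\Phi_j=\phi_j\mu_j$.
\end{proof}

\begin{prop}\label{prop:restrict}
Let $\cP$ be a $k$-independent system with node size $\ell_1$, let $\mathcal H\subseteq[n]$, and let $K,\xi>0$ satisfy $2K<\xi k$. Suppose that for every $r$, with $\ell=r\ell_1$, every linear attempt of cost at most $K\ell$ at a node of $\mathcal H$ in $\cP^r$ has defect at least $\xi\ell$. Then for all large $r$ the codewords of $\cP^r$ contain an $[n,k]$ MDS array code in which no node of $\mathcal H$ has a linear repair scheme of bandwidth at most $K\ell$.
\end{prop}

Every repair scheme of $\cP^r$, linear or not, remains a repair scheme of this subcode.

\begin{proof}
Denote the maps of $\cP^r$ again by $\pi_i$. Choose a linear map $G:\Fp^{k\ell}\to V^r$ uniformly at random, and consider the code $\{(\pi_iGz)_{i}: z\in\Fp^{k\ell}\}$. It is an $[n,k]$ MDS code exactly when
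\[
P(G)=\prod_{|I|=k}\det(\pi_IG)\neq0 .
\]
We first check that $P(G)\neq0$ for some $G$. Extend the scalars of $\cP$ to $\F_{p^r}$, and consider $\F_{p^r}$-linear maps $G_1:\F_{p^r}^{k\ell_1}\to V\otimes\F_{p^r}$. By $k$-independence, each $\det(\pi_IG_1)$ is a nonzero polynomial of degree $k\ell_1$ in the entries of $G_1$. If $p^r>\binom nk k\ell_1$, their product is nonzero at some $G_1$. A basis of $\F_{p^r}$ over $\Fp$ identifies the extended system with $\cP^r$, and $G_1$ with a map $G$ for which $P(G)\neq0$.

Since $P$ has degree at most $\binom nk k\ell$, Lemma~\ref{lem:nonzero} in the appendix now gives
\begin{equation}\label{eq:mds}
\Pr[P(G)\neq0]\ \ge\ 2^{-\binom nk k\ell}.
\end{equation}

Next, there are at most $p^{2b\ell}$ matrices of size $\ell\times\ell$ and rank $b$. So there are at most $n(\ell+1)^np^{2K\ell^2}$ linear attempts of cost at most $K\ell$ at the nodes of $\mathcal H$. The error map of each one has rank at least $\xi\ell$, so it annihilates the $k\ell$ columns of $G$ with probability at most $p^{-\xi k\ell^2}$. By Observation~\ref{obs:linear}, the probability that some node of $\mathcal H$ in the random code has a linear scheme of bandwidth at most $K\ell$ is at most
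\[
n(\ell+1)^n\,p^{-(\xi k-2K)\ell^2}.
\]
For large $\ell$ this is smaller than the right side of \eqref{eq:mds}.
\end{proof}

\section{Computing a sum of replicated vectors}\label{sec:sum}
A \emph{placement} consists of an integer $t$, a set $A$ of size $N$, and sets $S_1,\dots,S_M\subseteq[t]\times A$. For a block length $L$ let $E=(\Fp^L)^A$. The input is $x=(x_1,\dots,x_t)\in E^t$, and we call $x_s$ the $s$th \emph{layer}. Party $\gamma\in[M]$ knows $x|_{S_\gamma}$, that is, the blocks $x_{s,a}\in\Fp^L$ with $(s,a)\in S_\gamma$. A collector wants
\[
T(x)=x_1+\dots+x_t\in E .
\]
The $L$ coordinates of the blocks are called \emph{stripes}; each stripe is a copy of the problem with $L=1$.

\begin{defi}
A \emph{linear protocol} is a family of linear maps $\Phi_\gamma:E^t\to E$ such that $\Phi_\gamma(x)$ depends only on $x|_{S_\gamma}$. Its \emph{cost} is $\sum_\gamma\rank\Phi_\gamma$ and its \emph{defect} is $\rank(T-\sum_\gamma\Phi_\gamma)$.
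\end{defi}

\begin{thm}\label{thm:sum}
For every prime $p$ and all $\delta,\kappa>0$ there is a placement with $N\ge t\ge\kappa$ and $M\le(1+\delta)N$, in which every layer is known in full to some party, such that the following hold.
\begin{enumerate}
\item[(i)] There are polynomials $\Psi_1,\dots,\Psi_M$ over $\Fp$ of degree at most $p$ such that, for $L=1$, the $M$ symbols $\Psi_\gamma(x|_{S_\gamma})$ determine $T(x)$.
\item[(ii)] For every $L$, a linear protocol of cost $B$ and defect $\Delta$ satisfies $B\ge\kappa(NL-\Delta)$.
\end{enumerate}
\end{thm}

\subsection{A toy example}
Let $p=2$ and consider a single layer $x\in\{0,1\}^{A}$, where $A=[h]^3$. Let $\theta(a,b)$ be the number of positions in which $a$ and $b$ agree, minus one. The matrix $\theta$ has size $h^3$, but it factors over the integers through dimension $3h$. So a party that knows $x$ can describe the vector $\theta x$ modulo $4$ with only $6h$ bits. The diagonal of $\theta$ is $2$, and therefore
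\[
(\theta x)_b=2x_b+Y_b,\qquad Y_b=\sum_{a\neq b}\theta(a,b)x_a .
\]
The collector now knows $Y_b$ modulo $2$. A party that knows only the $x_a$ with $\theta(a,b)=\pm1$ can send the second binary digit of $Y_b$, and this one bit reveals $x_b$.

With one layer nothing has been gained. However, the same bit can serve many layers at once, because the party may add up its values $Y_b$ before taking the second digit, and each extra layer costs only $6h$ bits. Modulo $2$ the diagonal of $\theta$ disappears, and we will see that no other low-rank matrix can take its place.

\subsection{The placement and the nonlinear protocol}
Let $h$ be a large integer and $\Omega=[h]^{p+1}$. For $\omega,\omega'\in\Omega$ put
\begin{equation}\label{eq:theta}
\theta(\omega,\omega')=|\{j:\omega_j=\omega'_j\}|-1
=\sum_{j=1}^{p+1}\sum_{c=1}^h \mathbf 1[\omega_j=c]\,\big(\mathbf 1[\omega'_j=c]-\mathbf 1[j=1]\big).
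\end{equation}
Thus $-1\le\theta\le p$, and $\theta(\omega,\omega')=p$ exactly when $\omega=\omega'$.

\begin{cnst}\label{cnst:placement}
Let $t=\lfloor\delta h^p/(2p+2)\rfloor$ and $A=\Omega^t$. A \emph{line in direction $s$} is a set of $|\Omega|$ points of $A$ that agree outside coordinate $s$. Write $a\sim_sb$ if $a$ and $b$ are distinct points of such a line and $\theta(a_s,b_s)\ne0$. There are two kinds of parties.
\begin{itemize}
\item For each $b\in A$ there is a \emph{point party}, with the set $\{(s,a):a\sim_sb\}$.
\item For each $s\in[t]$ there are $2(p+1)N/h^p$ \emph{layer parties}, each with the set $\{s\}\times A$.
\end{itemize}
\end{cnst}

The choice of $t$ gives $M\le(1+\delta)N$, and $N\ge t\ge\kappa$ for large $h$.

\begin{proof}[Proof of Theorem~\ref{thm:sum}(i)]
Regard the symbols $x_{s,a}$ as integers in $\{0,\dots,p-1\}$. For each $s$, each line in direction $s$, and each $(j,c)\in[p+1]\times[h]$, consider the sum of $x_{s,a}$ over the points $a$ of the line with $(a_s)_j=c$. Its residue modulo $p^2$ has two digits in base $p$. For a given $s$ there are $2(p+1)h\cdot N/h^{p+1}$ such digits, and each layer party sends one of them.

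Let $\Lambda_s(b)$ be the line in direction $s$ through $b$. By \eqref{eq:theta}, the collector can compute, for every $b$, the residue modulo $p^2$ of
\[
X_b=\sum_{s=1}^t\ \sum_{a\in\Lambda_s(b)}\theta(a_s,b_s)\,x_{s,a}
=p\sum_{s=1}^t x_{s,b}+Y_b,
\qquad
Y_b=\sum_{s=1}^t\ \sum_{a\sim_sb}\theta(a_s,b_s)\,x_{s,a}.
\]
The point party $b$ knows $Y_b$ and sends the high digit of its residue modulo $p^2$. The low digit equals that of $X_b$. So the collector learns $X_b-Y_b$ modulo $p^2$, and hence $\sum_sx_{s,b}$ modulo $p$.

It remains to bound the degree. Every message is a digit of an integer combination of inputs, reduced modulo $p^2$. After reducing the coefficients and repeating variables, we may take this combination to be a plain sum $y=z_1+\dots+z_m$ with $0\le z_i<p$. The low digit is linear. By Lucas' theorem the high digit is congruent modulo $p$ to
\[
\binom yp=\sum_{e_1+\dots+e_m=p}\ \prod_i\binom{z_i}{e_i}.
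\]
Terms with some $e_i=p$ vanish, and for $e_i<p$ the factor $\binom{z_i}{e_i}$ is a polynomial of degree $e_i$ over $\Fp$.
\end{proof}

\subsection{A lower bound for linear protocols}
Put $\rho=1+((p+1)h)^{p-1}$. The next lemma is Haemers' argument \cite{Hae}, for block matrices.

\begin{lemma}\label{lem:haemers}
Let $\Gamma$ be a linear map from $\bigoplus_{\omega\in\Omega}E^\omega$ to itself. Suppose that its block $\Gamma_{\omega'\omega}:E^\omega\to E^{\omega'}$ is the identity when $\omega'=\omega$ and is zero when $\theta(\omega',\omega)=0$. Then $\rank\Gamma\ge\frac1\rho\sum_\omega\dim E^\omega$.
\end{lemma}
\begin{proof}
Over $\Fp$, let $H(\omega',\omega)=1-\theta(\omega',\omega)^{p-1}$. This is $1$ if $\theta(\omega',\omega)\in\{0,p\}$ and $0$ otherwise. By \eqref{eq:theta} the matrix $\theta$ has rank at most $(p+1)h$, so $\rank H\le\rho$. Write $H(\omega',\omega)=\sum_{i=1}^\rho u_i(\omega')v_i(\omega)$, and let $U_i$ and $V_i$ act on $E^\omega$ as the scalars $u_i(\omega)$ and $v_i(\omega)$. The blocks of $\sum_iU_i\Gamma V_i$ are $H(\omega',\omega)\Gamma_{\omega'\omega}$, so this map is the identity. Its rank is at most $\rho\cdot\rank\Gamma$.
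\end{proof}

We will discard the layer parties for a set of cheap layers, and then show that each of these layers forces the point parties to send new information.

\begin{proof}[Proof of Theorem~\ref{thm:sum}(ii)]
Let $e_0=NL-\Delta$. We show that
\begin{equation}\label{eq:lower}
B\ge\sqrt{t/(8\rho)}\cdot e_0 .
\end{equation}
This suffices, since $t/\rho\to\infty$ as $h\to\infty$. We may assume that $e_0>0$. Since $T$ is onto, $B\ge e_0$. We may also assume that $B\le te_0/2$, as otherwise \eqref{eq:lower} holds. Then $\tau=\lfloor te_0/(2B)\rfloor$ satisfies $1\le\tau\le t$ and $\tau\ge te_0/(4B)$.

Let $Z_s:E\to E$ be the sum of the maps of the layer parties of layer $s$. Let $W_b$ be the image of the map $\Phi_b$ of the point party $b$, let $W=\bigoplus_bW_b$ be the external direct sum, and let $\phi:W\to E$ add up the components. Then $\sum_s\rank Z_s+\dim W\le B$. Define $C_s:E\to W$ by
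\[
C_sy=\big(\Phi_b(0,\dots,0,y,0,\dots,0)\big)_{b\in A},
\]
with $y$ in layer $s$. If $y$ is supported on the point $a$, then $C_sy\in\bigoplus_{b\sim_sa}W_b$.

Let $\cS\subseteq[t]$ consist of $\tau$ layers for which $\rank Z_s$ is smallest. These ranks add up to at most $\tau B/t\le e_0/2$. Hence
\[
Z=\im\Big(T-\sum_\gamma\Phi_\gamma\Big)+\sum_{s\in\cS}\im Z_s
\]
has codimension at least $e_0/2$ in $E$, and $y-\phi C_sy\in Z$ for all $y\in E$ and $s\in\cS$. Choose a complement $E'$ of $Z$ that is spanned by standard basis vectors. Let $\phi':W\to E'$ be $\phi$ followed by the projection along $Z$. Then $\dim E'\ge e_0/2$, and
\begin{equation}\label{eq:inverse}
\phi'C_sy=y\qquad\text{for all }y\in E',\ s\in\cS .
\end{equation}

\begin{claim}
Let $s\in\cS$ and $U=\sum_{s'\in\cS,\,s'<s}C_{s'}E'$. Then $\dim(U+C_sE')-\dim U\ge\frac1\rho\dim E'$.
\end{claim}
\begin{proof}
Split $A$ according to coordinate $s$. For $\omega\in\Omega$ let $W^\omega=\bigoplus_{b:\,b_s=\omega}W_b$, and let $E^\omega$ consist of the vectors of $E'$ supported on $\{a:a_s=\omega\}$. Then $W=\bigoplus W^\omega$, and $E'=\bigoplus E^\omega$ because $E'$ is spanned by standard basis vectors.

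Coordinate $s$ is constant on lines in any other direction $s'$, so $C_{s'}E^\omega\subseteq W^\omega$. Therefore $U=\bigoplus U^\omega$, where $U^\omega=\sum_{s'}C_{s'}E^\omega\subseteq W^\omega$, and $\phi'(U^\omega)\subseteq E^\omega$ by \eqref{eq:inverse}. Extend the restriction of $\phi'$ to $U^\omega$ to a linear map $W^\omega\to E^\omega$, separately for each $\omega$. This gives $\psi:W\to E'$ that agrees with $\phi'$ on $U$ and maps each $W^\omega$ into $E^\omega$.

Consider the map $\Gamma=(\phi'-\psi)C_s$ on $E'$. Since $\phi'-\psi$ vanishes on $U$,
\[
\rank\Gamma\le\dim(U+C_sE')-\dim U .
\]
On the other hand, $\Gamma=\mathrm{id}-\psi C_s$ by \eqref{eq:inverse}. The map $C_s$ sends $E^\omega$ into the sum of the $W^{\omega'}$ with $\omega'\ne\omega$ and $\theta(\omega',\omega)\ne0$. So $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:haemers}, and the claim follows.
\end{proof}

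Summing the claim over $s\in\cS$ gives
\[
B\ge\dim W\ge\frac{\tau e_0}{2\rho}\ge\frac{te_0^2}{8\rho B},
\]
which is \eqref{eq:lower}.
\end{proof}

\section{MDS codes with the largest possible gap}\label{sec:main}

\begin{thm}\label{thm:main}
Let $p$ be a prime, $k\ge1$ and $0<\eps<1/2$. For every sufficiently large $n$ and infinitely many $\ell$, there is an $[n,k]$ MDS array code over $\Fp$ with subpacketization $\ell$ such that
\begin{enumerate}
\item[(i)] every node has a repair scheme of degree $p$ and bandwidth at most $(1+\eps)\ell$;
\item[(ii)] every linear repair scheme, for any node, has bandwidth greater than $(\frac12-\eps)k\ell$.
\end{enumerate}
\end{thm}

Each node will have a large part and a small part. The large part is a sum of $t$ layers, taken from a common pool of $O(\sqrt n)$ layers. The small parts hold secret shares of what the parties of Section~\ref{sec:sum} would know about the pool. Sharing makes any $k$ nodes independent, and it still lets a group of nodes evaluate a polynomial of degree $p$ on behalf of a party. Since the pool is much smaller than the number of nodes, the shares take up little room.

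\subsection{The construction}
Let $\delta=\eps/4$ and $\kappa=k/\delta$, and take the placement of Theorem~\ref{thm:sum}. Put $u=\lceil pk/\delta\rceil$ and $m=u+pk+1$. Fix $q=p^\lambda\ge2m+u$, distinct elements $\alpha_1,\dots,\alpha_{2m},\beta_1,\dots,\beta_u\in\Fq$, and a basis $\zeta_1,\dots,\zeta_\lambda$ of $\Fq$ over $\Fp$. None of these choices depends on $n$.

Now let $n$ be large, and let $Q\ge t$ be a prime with $\sqrt n\le Q\le4\sqrt n$. Give the nodes distinct affine functions $y_1,\dots,y_n:\F_Q\to\F_Q$. Viewing $[t]$ as a subset of $\F_Q$, any two of them agree on at most one $s\in[t]$. Let $J=\lfloor n/(Mm)\rfloor$. Partition the nodes into $MJ$ \emph{groups}, indexed by $(\gamma,j)\in[M]\times[J]$, each of size between $m$ and $2m$. Within each group, assign distinct points among $\alpha_1,\dots,\alpha_{2m}$ to the nodes. We use $L=Ju\lambda$ stripes, indexed by $(j,c,\nu)\in[J]\times[u]\times[\lambda]$.

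\begin{cnst}\label{cnst:main}
An element of the space $V$ of the system $\cP$ consists of the following data.
\begin{itemize}
\item A \emph{pool} of vectors $x_{s,y}\in E$, for $(s,y)\in[t]\times\F_Q$.
\item For each party $\gamma$, each $(s,y,a)\in[t]\times\F_Q\times A$ and each stripe $(j,c,\nu)$, a polynomial $f\in\Fq[X]$ of degree at most $k$. If $(s,a)\in S_\gamma$, then $f(\beta_c)$ is required to equal the entry of $x_{s,y}$ at the point $a$ in that stripe. Otherwise $f(\beta_c)=0$. The polynomial $f$ belongs to the group $(\gamma,j)$.
\end{itemize}
Node $i$ stores the pair $(T_i,H_i)$. Here $T_i=\sum_{s=1}^t x_{s,y_i(s)}$, and $H_i$ lists the values, at the point assigned to node $i$, of all the polynomials that belong to its group.
\end{cnst}

The part $T_i$ has $e=NJu\lambda$ symbols and $H_i$ has $v=tQNu\lambda^2$ symbols, so the node size is $\ell_1=e+v$. We have $v/e=tQ\lambda/J=O(1/\sqrt n)$. We take $n$ so large that
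\begin{equation}\label{eq:small}
(k+1)v\le\delta e .
\end{equation}

\begin{lemma}\label{lem:indep}
The system $\cP$ is $k$-independent.
\end{lemma}
\begin{proof}
Fix $k$ nodes. Since $t\ge k$, for each of them, say $i$, there is an $s$ at which $y_i$ differs from the functions of the other $k-1$ nodes. The vector $x_{s,y_i(s)}$ then appears in $T_i$ and in none of the other $k-1$ sums. So the pool can be chosen to give the $k$ sums any prescribed values. After that, each polynomial has one prescribed value at some $\beta_c$, and can still take arbitrary values at any $k$ of the points $\alpha_1,\dots,\alpha_{2m}$.
\end{proof}

\subsection{Nonlinear and linear repair}

\begin{lemma}\label{lem:upper}
Every node of $\cP$ has a repair scheme of degree $p$ and bandwidth at most $(1+\eps)\ell_1$.
\end{lemma}
\begin{proof}
Suppose that node $i$ fails. To recover $H_i$, download the small parts of $k+1$ other nodes of its group and interpolate. By \eqref{eq:small} this costs at most $\delta e$ symbols.

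To recover $T_i$, we run the protocol of Theorem~\ref{thm:sum}(i) on the layers $x_s=x_{s,y_i(s)}$, evaluating its messages as in \cite{FIKW}. Fix a group $(\gamma,j)$. Let $\mathbf f_{c,\nu}$ be the vector of the polynomials of party $\gamma$ and stripe $(j,c,\nu)$ that correspond to the triples $(s,y_i(s),a)$ with $(s,a)\in S_\gamma$. Let $\chi_c$ be the polynomial of degree less than $u$ that is $1$ at $\beta_c$ and $0$ at the other points $\beta_{c'}$. Put
\[
F=\sum_{c=1}^u\sum_{\nu=1}^\lambda\zeta_\nu\,\chi_c\,\Psi_\gamma(\mathbf f_{c,\nu})\ \in\Fq[X].
\]
Each node of the group can compute the value of $F$ at its own point, and the $\lambda$ coordinates of this value are polynomials of degree at most $p$ in the node's content. We have $\deg F<u+pk$, and the group has at least $u+pk$ surviving nodes. So $(u+pk)\lambda$ symbols determine $F$, and with it the values
\[
F(\beta_c)=\sum_\nu\zeta_\nu\Psi_\gamma\big(\mathbf f_{c,\nu}(\beta_c)\big).
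\]
The coefficient of $\zeta_\nu$ lies in $\Fp$ and is the message of party $\gamma$ in stripe $(j,c,\nu)$. Doing this in all groups gives all messages in all stripes, and hence $T_i$. The cost is
\[
MJ(u+pk)\lambda=ML\,(1+pk/u)\le(1+\delta)^2e .
\]
The total is at most $(1+4\delta)e\le(1+\eps)\ell_1$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $r\ge1$ and $\ell=r\ell_1$. In $\cP^r$, every linear attempt of cost at most $k\ell/2$ has defect at least $(1-2\delta)\ell$.
\end{lemma}
\begin{proof}
We view the $r$ copies as one pool with $rL$ stripes. Consider an attempt $(\Phi_{i'})_{i'\ne i}$ at node $i$, of cost $B$ and defect $\Delta$. Restrict it to the subspace in which all the polynomials are constant and $x_{s,y}=0$ whenever $y\ne y_i(s)$. This subspace is parametrized by the layers $x_s=x_{s,y_i(s)}$, and on it $T_i=T(x)$.

Let $i'\neq i$. On this subspace $T_{i'}$ is either zero or a single layer $x_s$, because $y_{i'}$ and $y_i$ agree at most once. Hence $T_{i'}$ is known to a layer party. Also, $H_{i'}$ is a linear function of $x|_{S_\gamma}$, where $(\gamma,j)$ is the group of $i'$. Keep only the output coordinates of $\Phi_{i'}$ that correspond to $T_i$. The resulting map is the sum of a linear function of $T_{i'}$ and a linear function of $H_{i'}$, each of rank at most $\rank\Phi_{i'}$. Give each of the two summands to a party that can compute it.

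This yields a linear protocol of cost at most $2B$ and defect at most $\Delta$. By Theorem~\ref{thm:sum}(ii) and \eqref{eq:small},
\[
\Delta\ge re-\frac{2B}\kappa\ge(1-\delta)\ell-\frac{k\ell}{\kappa}=(1-2\delta)\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:restrict} with $\mathcal H=[n]$, $K=(\frac12-\eps)k$ and $\xi=1-\eps/2$. Its hypotheses hold by Lemmas~\ref{lem:indep} and~\ref{lem:lower}, and it gives (ii). Running the scheme of Lemma~\ref{lem:upper} on each of the $r$ copies gives (i).
\end{proof}

For fixed $p$, the parameters $h$ and $t$ can be taken polynomial in $k/\eps$. Since $N=h^{(p+1)t}$, the theorem holds for all $n\ge\exp((k/\eps)^{O_p(1)})$.

\section{An unbounded gap at every rate below $1/p$}\label{sec:rate}
The rate in Theorem~\ref{thm:main} is low because every party has its own groups of nodes. We now let all the parties use the same nodes.

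\begin{thm}\label{thm:rate}
Let $p$ be a prime, $0<R<1/p$ and $\eps,K>0$. For infinitely many $n$, with $k=\lceil Rn\rceil$, and for infinitely many $\ell$, there is an $[n,k]$ MDS array code over $\Fp$ with subpacketization $\ell$ such that
\begin{enumerate}
\item[(i)] node $n$ has a repair scheme of degree $p$ and bandwidth at most $\big(\frac1{1-pR}+\eps\big)\ell$;
\item[(ii)] every linear repair scheme for node $n$ has bandwidth greater than $K\ell$.
\end{enumerate}
\end{thm}

A node that holds shares of several parties can combine them, and this might help a linear scheme. We prevent it by placing the secrets of different parties at different evaluation points. The argument loses a factor $\log_pq$ when the shares lie in $\Fq$, so $q$ must be chosen before the placement. For this reason we replace polynomials by functions on a curve.

\subsection{The construction}
For a function field over $\Fq$ of genus $g$ with a rational place $P_\infty$, let $\cL_D$ be the space of functions with no pole outside $P_\infty$ and a pole of order at most $D$ there. A nonzero function in $\cL_D$ has at most $D$ zeros. We use the following consequences of the Riemann--Roch theorem \cite[Chapter~1]{Sti}.
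\begin{enumerate}
\item[(F1)] If $D\ge2g-1$, then $\dim_{\Fq}\cL_D=D+1-g$.
\item[(F2)] If $D\ge m+2g-1$, then evaluation at any $m$ distinct rational places other than $P_\infty$ maps $\cL_D$ onto $\Fq^m$.
\item[(F3)] For every rational place $\beta$ and every $j\ge2g$, there is a function with valuation exactly $-j$ at $\beta$ and no pole elsewhere.
\end{enumerate}

\begin{thm}[\cite{GS}]\label{thm:gs}
If $q$ is a square, there is a sequence of function fields over $\Fq$ whose numbers $N_i$ of rational places tend to infinity and whose genera satisfy $g_i/N_i\to1/(\sqrt q-1)$.
\end{thm}

Choose $0<\delta<R/2$ so small that
\begin{equation}\label{eq:delta}
0<\frac{1+2\delta}{1-pR-2(p+1)\delta}<\frac1{1-pR}+\eps .
\end{equation}
Choose a square $q=p^\lambda$ with $2/(\sqrt q-1)<\delta$, and a basis $\zeta_1,\dots,\zeta_\lambda$ of $\Fq$ over $\Fp$. Take the placement of Theorem~\ref{thm:sum} for $\delta$ and $\kappa=\max\{4\lambda K/R,\ p/\delta\}$. Then $M+p\le(1+2\delta)N$.

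By Theorem~\ref{thm:gs}, for infinitely many $n$ there is a function field over $\Fq$ with at least $2n$ rational places and genus $g\le\delta n$. Take such an $n$, sufficiently large, and put
\[
w=\Big\lfloor\frac{n-1-pk-2(p+1)g}{M+p}\Big\rfloor,\qquad D=k+w+2g-1 .
\]
Then $w=\Theta(n)$ and $Mw<n$. Fix distinct rational places $P_\infty$, $\alpha_1,\dots,\alpha_{n-1}$, and $\beta_{\gamma,c}$ for $(\gamma,c)\in[M]\times[w]$. We use $L=w\lambda$ stripes, indexed by $(c,\nu)\in[w]\times[\lambda]$, and node size $\ell_1=NL$.

\begin{cnst}\label{cnst:rate}
An element of the space $V$ of the system $\cP$ consists of an input $x\in E^t$, some functions, and some free padding symbols. For each party $\gamma$, each $(s,a)\in S_\gamma$ and each $\nu\in[\lambda]$ there is one function $f\in\cL_D$. For every $c\in[w]$, its value $f(\beta_{\gamma,c})$ is required to equal the entry of $x_{s,a}$ in stripe $(c,\nu)$. Node $n$ stores $T(x)$. Node $j<n$ stores the values of all the functions at $\alpha_j$, followed by its own padding symbols, which bring its size to $\ell_1$.
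\end{cnst}

The values take up at most $MtN\lambda^2$ symbols, which is less than $\ell_1=Nw\lambda$ for large $n$. The map $T$ is onto, and by (F2) each function can take arbitrary values at its $w$ places $\beta_{\gamma,c}$ and at any $k$ of the places $\alpha_j$. So $\cP$ is $k$-independent.

\subsection{Nonlinear and linear repair}

\begin{lemma}\label{lem:upper2}
Node $n$ of $\cP$ has a repair scheme of degree $p$ and bandwidth at most $(\frac1{1-pR}+\eps)\ell_1$.
\end{lemma}
\begin{proof}
By (F2) there are functions $\chi_{\gamma,c}\in\cL_{Mw+2g-1}$ that equal $1$ at $\beta_{\gamma,c}$ and $0$ at the other places $\beta_{\gamma',c'}$. Let $\mathbf f_{\gamma,\nu}$ be the vector of the functions with indices $\gamma$ and $\nu$, and put
\[
F=\sum_{\gamma,c,\nu}\zeta_\nu\,\chi_{\gamma,c}\,\Psi_\gamma(\mathbf f_{\gamma,\nu}) .
\]
Node $j$ sends $F(\alpha_j)$. The pole order of $F$ is at most $pD+Mw+2g-1<n-1$, so these values determine $F$. The coefficient of $\zeta_\nu$ in $F(\beta_{\gamma,c})$ is the message of party $\gamma$ in stripe $(c,\nu)$, so $F$ determines $T(x)$. The bandwidth divided by $\ell_1$ is
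\[
\frac{n-1}{Nw}\le\frac{M+p}{N\,(1-pR-2(p+1)\delta)}+o(1)
\]
as $n\to\infty$, and we conclude by \eqref{eq:delta}.
\end{proof}

The next lemma says that messages that are linear over $\Fq$ reveal little about the secrets at any one place.

\begin{lemma}\label{lem:place}
Fix $\gamma$. Let $C_1,\dots,C_{n-1},\Theta_1,\dots,\Theta_w$ be $\Fq$-linear maps from $\Fq^d$ to a common space, such that
\begin{equation}\label{eq:identity}
\sum_{j=1}^{n-1}C_j\,\mathbf f(\alpha_j)=\sum_{c=1}^w\Theta_c\,\mathbf f(\beta_{\gamma,c})\qquad\text{for all }\mathbf f\in\cL_D^{\,d}.
\end{equation}
Then $\sum_j\rank_{\Fq}C_j\ge(k+1-g)\rank_{\Fq}\Theta_c$ for every $c$.
\end{lemma}
\begin{proof}
Fix $c$ and write $\beta=\beta_{\gamma,c}$. By restricting all the maps to a complement of $\ker\Theta_c$, we may assume that $\Theta_c$ is injective. Suppose that $\sum_j\rank_{\Fq}C_j<(k+1-g)d$. Impose the following $\Fq$-linear conditions on $\mathbf f\in\cL_D^{\,d}$:
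\begin{enumerate}
\item[(a)] $C_j\mathbf f(\alpha_j)=0$ for all $j$;
\item[(b)] $\mathbf f(\beta_{\gamma,c'})=0$ for all $c'\ne c$;
\item[(c)] every coordinate of $\mathbf f$ vanishes at $\beta$ to order at least $2g$.
\end{enumerate}
There are fewer than $\big((k+1-g)+(w-1)+2g\big)d=(k+w+g)d$ conditions, and by (F1) this number is the dimension of $\cL_D^{\,d}$. So there is a solution $\mathbf f\neq0$.

Let $j_0\ge2g$ be the least order of vanishing at $\beta$ among the coordinates of $\mathbf f$. By (F3) there is a function $y$ with valuation $-j_0$ at $\beta$ and no pole elsewhere. Then $y\mathbf f$ lies in $\cL_D^{\,d}$, satisfies (a) and (b), and is nonzero at $\beta$. But \eqref{eq:identity} gives $\Theta_c\,(y\mathbf f)(\beta)=0$, contradicting the injectivity of $\Theta_c$.
\end{proof}

\begin{lemma}\label{lem:lower2}
Let $r\ge1$ and $\ell=r\ell_1$. In $\cP^r$, every linear attempt at node $n$ of cost at most $K\ell$ has defect at least $\ell/2$.
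\end{lemma}
\begin{proof}
We view the $r$ copies as one input with $rL$ stripes, so that $E=\Fp^\ell$. Consider an attempt $(\Phi_j)$ of cost $B$ and defect $\Delta$. Let $Z\subseteq E$ be the image of its error map, and let $\bar E=E/Z$. Set all the padding symbols to zero. Let $\mathbf f\in\cL_D^{\,d}$ list all the functions in all the copies, and let $\mathbf f_\gamma$ list those of party $\gamma$. Then $\Phi_j$ induces an $\Fp$-linear map $\bar\Phi_j:\Fq^d\to\bar E$, and for every element of $V^r$ with zero padding,
\begin{equation}\label{eq:modZ}
T(x)\bmod Z=\sum_j\bar\Phi_j\big(\mathbf f(\alpha_j)\big).
\end{equation}

Every $\Fp$-linear functional on $\Fq^d$ is the trace of an $\Fq$-linear one. Hence $\bar\Phi_j=\Tr\circ\,C_j$ for an $\Fq$-linear map $C_j:\Fq^d\to\bar E\otimes\Fq$ with $\rank_{\Fq}C_j\le\rank\Phi_j$. Here $\Tr:\bar E\otimes\Fq\to\bar E$ applies the field trace to each coordinate.

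Suppose that $\mathbf f_\gamma(\beta_{\gamma,c})=0$ for all $\gamma$ and $c$. Then for every $\eta\in\Fq$ the functions $\eta\mathbf f$ are consistent with the input $x=0$. By \eqref{eq:modZ}, $\Tr\big(\eta\sum_jC_j\mathbf f(\alpha_j)\big)=0$ for all $\eta$, and so $\sum_jC_j\mathbf f(\alpha_j)=0$. It follows that there are $\Fq$-linear maps $\Theta_{\gamma,c}$ with
\[
\sum_jC_j\,\mathbf f(\alpha_j)=\sum_{\gamma,c}\Theta_{\gamma,c}\,\mathbf f_\gamma(\beta_{\gamma,c})\qquad\text{for all }\mathbf f\in\cL_D^{\,d}.
\]
Setting the functions of all parties but one to zero and applying Lemma~\ref{lem:place}, we get $\rank_{\Fq}\Theta_{\gamma,c}\le B/(k+1-g)$ for all $\gamma$ and $c$.

Now let $x$ be any input and let $\mathbf f$ be consistent with it. Equation \eqref{eq:modZ} becomes
\[
T(x)\bmod Z=\sum_{\gamma,c}\Tr\big(\Theta_{\gamma,c}\,\mathbf f_\gamma(\beta_{\gamma,c})\big).
\]
The vector $\mathbf f_\gamma(\beta_{\gamma,c})$ consists of entries of $x|_{S_\gamma}$. So the term with indices $\gamma,c$ is an $\Fp$-linear function of $x|_{S_\gamma}$, of rank at most $\lambda B/(k+1-g)$. Lift these functions to $E$ by a linear section of $E\to\bar E$. We obtain a linear protocol of defect at most $\Delta$ and cost at most
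\[
\frac{Mw\lambda B}{k+1-g}\le\frac{2\lambda B}{R},
\]
where we used $Mw<n$ and $k+1-g\ge Rn/2$. By Theorem~\ref{thm:sum}(ii), $\Delta\ge\ell-2\lambda B/(R\kappa)\ge\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For large $n$ we have $k>4K$. By Lemma~\ref{lem:lower2}, Proposition~\ref{prop:restrict} applies with $\mathcal H=\{n\}$ and $\xi=1/2$, and it gives (ii). Running the scheme of Lemma~\ref{lem:upper2} on each of the $r$ copies gives (i).
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}
We have shown that the advantage of nonlinear repair does not depend on a large characteristic. A binary linear MDS code can be repaired by quadratic functions at nearly the cut-set bound, while linear functions save only about half of the trivial bandwidth, at best. The lower bounds also apply to a collector that chooses its linear queries adaptively, because the queries that it makes on the zero codeword form a linear repair scheme.

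The following questions remain open.

\begin{enumerate}
\item Is there an unbounded gap, or any gap, for RS codes over $\F_{2^\ell}$? The random subcode in Proposition~\ref{prop:restrict} is linear only over the prime field, so our method does not produce scalar codes.

\item Is the gap bounded for binary MDS codes of rate above $1/2$? The restriction $R<1/p$ in Theorem~\ref{thm:rate} comes from multiplying $p$ shares, and we do not know whether it is necessary.

\item How large can the gap be as a function of the length? Our placement has exponentially many parties in terms of $\kappa$. A placement with polynomially many would give codes with a gap of $n^{\Omega(1)}$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky. Lexicographic products and the power of non-linear network coding. In \emph{FOCS}, 2011.
\bibitem{CC} H. Chen and R. Cramer. Algebraic geometric secret sharing schemes and secure multi-party computations over small fields. In \emph{CRYPTO}, 2006.
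\bibitem{CSTW} R. Con, N. Shutty, I. Tamo, and M. Wootters. Repairing Reed--Solomon codes over prime fields via exponential sums. arXiv:2402.02358, 2024.
\bibitem{CT} R. Con and I. Tamo. Nonlinear repair of Reed--Solomon codes. \emph{IEEE Trans. Inf. Theory}, 68(8), 2022. arXiv:2104.01652.
\bibitem{DGWWR} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran. Network coding for distributed storage systems. \emph{IEEE Trans. Inf. Theory}, 56(9), 2010.
\bibitem{DFZ} R. Dougherty, C. Freiling, and K. Zeger. Insufficiency of linear coding in network information flow. \emph{IEEE Trans. Inf. Theory}, 51(8), 2005.
\bibitem{FIKW} I. Fosli, Y. Ishai, V. I. Kolobov, and M. Wootters. On the download rate of homomorphic secret sharing. In \emph{ITCS}, 2022. arXiv:2111.10126.
\bibitem{FW} P. Frankl and R. M. Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica}, 1(4), 1981.
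\bibitem{FY} M. Franklin and M. Yung. Communication complexity of secure computation. In \emph{STOC}, 1992.
\bibitem{GS} A. Garcia and H. Stichtenoth. A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vladut bound. \emph{Invent. Math.}, 121, 1995.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao. On a conjecture of Marton. \emph{Ann. of Math.}, 201(2), 2025.
\bibitem{GW} V. Guruswami and M. Wootters. Repairing Reed--Solomon codes. \emph{IEEE Trans. Inf. Theory}, 63(9), 2017.
\bibitem{Hae} W. Haemers. On some problems of Lov\'asz concerning the Shannon capacity of a graph. \emph{IEEE Trans. Inf. Theory}, 25(2), 1979.
\bibitem{Li} Y. Li. Minimum extension degrees for Reed--Solomon codes: exact values and a quadratic transition. arXiv:2610.34377, 2026.
\bibitem{LS} E. Lubetzky and U. Stav. Nonlinear index coding outperforming the linear optimum. \emph{IEEE Trans. Inf. Theory}, 55(8), 2009.
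\bibitem{RSK} K. V. Rashmi, N. B. Shah, and P. V. Kumar. Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction. \emph{IEEE Trans. Inf. Theory}, 57(8), 2011.
\bibitem{Sha} A. Shamir. How to share a secret. \emph{Commun. ACM}, 22(11), 1979.
\bibitem{Sti} H. Stichtenoth. \emph{Algebraic Function Fields and Codes}. Springer, 2nd edition, 2009.
\bibitem{Sun} H. Sun. Capacity meets the four subspace problem: distributed linear computation and the cross-ratio. arXiv:2610.42023, 2026.
\bibitem{TYB} I. Tamo, M. Ye, and A. Barg. The repair problem for Reed--Solomon codes: optimal repair of single and multiple erasures with almost optimal node size. \emph{IEEE Trans. Inf. Theory}, 65(5), 2019.
\bibitem{YB} M. Ye and A. Barg. Explicit constructions of high-rate MDS array codes with optimal repair bandwidth. \emph{IEEE Trans. Inf. Theory}, 63(4), 2017.
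\end{thebibliography}

\section{Appendix}
\subsection{Nonzero values of a polynomial}
The following is a weak form of the minimum distance bound for Reed--Muller codes.

\begin{lemma}\label{lem:nonzero}
If a polynomial of degree at most $D$ over $\Fp$ is nonzero at some point of $\Fp^m$, then it is nonzero on at least a $2^{-D}$ fraction of $\Fp^m$.
\end{lemma}
\begin{proof}
Using $X_i^p=X_i$, we may assume that the polynomial $P$ is nonzero and has degree less than $p$ in each variable. We prove the bound for such polynomials by induction on $m$, the case $m=0$ being trivial. Let $d<p$ be the degree of $P$ in $X_m$. The coefficient of $X_m^d$ is a nonzero polynomial of degree at most $D-d$ in the other variables, so it is nonzero on at least a $2^{-(D-d)}$ fraction of $\Fp^{m-1}$. At each such point, $P$ is nonzero for at least a fraction $1-d/p\ge1/(d+1)\ge2^{-d}$ of the values of $X_m$.
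\end{proof}

\end{document}
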